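\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{times}

\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\unsat}{unsat}
\DeclareMathOperator{\crs}{cr}
\spnewtheorem{numclaim}{Claim}{\itshape}{\rmfamily}

\begin{document}

\title{Tight Bounds for Crossing Minimization in Many-to-One Boundary Labeling with Backbones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \emph{backbone labeling}, $n$ points with colors from a set $C$ are joined by vertical segments to horizontal backbones of their own color. With one label per color and flexible label order, crossing minimization was known to be NP-hard for finite backbones. We prove that it is NP-hard for infinite backbones as well. In both models it stays hard when every color has a bounded number of points, and it has no $2^{o(n)}$-time algorithm unless the Exponential Time Hypothesis fails. An $O(2^{|C|}|C|n)$-time algorithm shows that this bound is tight. We also give faster algorithms for crossing minimization with infinite backbones in a fixed order and for label number minimization with finite backbones.
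\end{abstract}

\section{Introduction}

When the features of a drawing are too dense for text to be placed next to them, the text can be moved to the margin and tied to the features by curves called \emph{leaders}. Bekos, Kaufmann, Symvonis, and Wolff~\cite{BKSW} formalized this as \emph{boundary labeling}. The survey by Bekos, Niedermann, and N\"ollenburg~\cite{BNN} covers the variants that followed.

Often several features have the same description and should share a label. Lin et al.~\cite{LKY} introduced this \emph{many-to-one} setting, with a separate leader for each feature, and proved several of its crossing minimization problems NP-complete. Lin~\cite{Lin} merged the leaders of a label into a hyperleader and removed crossings by duplicating labels. In the model of Bekos et al.~\cite{BCF}, each label has one horizontal segment, its \emph{backbone}, to which its features are joined vertically. A backbone is \emph{finite} if it stops at its last feature and \emph{infinite} if it runs across the whole drawing. Bruckdorfer et al.~\cite{BKKP} studied a related model in which the horizontal segments are not tied to the boundary.

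The work closest to ours is~\cite{BCF}. For $n$ points with color set $C$, it minimizes the number of labels of a crossing-free labeling in $O(n)$ time for infinite and in $O(n^4|C|^2)$ time for finite backbones, and it gives dynamic programs for the total leader length. With one label per color, it minimizes crossings in $O(n|C|)$ time if the order of the labels is prescribed. For flexible order it proves NP-completeness in the finite model, by a reduction that relies on backbones of different lengths and on colors with polynomially many points. For infinite backbones it gives an $O(n+|C|^3)$-time algorithm, but only if the label positions are part of the input. To our knowledge, the complexity for infinite backbones with free order and free positions has remained open.

\subsection{Our Contribution}

Our main result settles this case and strengthens the hardness theorem of~\cite{BCF} (Section~\ref{sec:flexible}). Crossing minimization with flexible order is NP-complete for infinite backbones. For both kinds of backbones this holds even if the number of points per color is bounded by an absolute constant, which we have not tried to optimize. The reduction has linear size, so the Exponential Time Hypothesis (ETH) excludes running time $2^{o(n)}$, and with it $2^{o(|C|)}n^{O(1)}$. A dynamic program matches these bounds up to a constant factor in the exponent.

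An infinite backbone cannot avoid a vertical segment by being short, so all gadgets of the reduction interact. The main idea is to use this interaction to make a backbone more expensive the closer it is to the middle of the drawing. Combined with a pull by its own points, this leaves each literal of a formula with two cheap positions that are far apart.

We also improve two algorithms of~\cite{BCF}. For infinite backbones in a fixed order, we minimize crossings in $O(n\log|C|)$ time (Section~\ref{sec:fixed}). For finite backbones, we find a crossing-free labeling with the minimum number $K$ of labels in $O(n^2K^2|C|\log(2n/K))$ time (Section~\ref{sec:number}). This is $O(n^2\log n)$ for bounded $K$ and never exceeds $O(n^4|C|)$. We do not treat leader length.

\subsection{Problem Definition}

The input is a set $P=\{p_1,\dots,p_n\}$ of points in the interior of a rectangle, sorted from top to bottom, with distinct x- and distinct y-coordinates. Each point $p$ has a color $c(p)\in C$. We assume that every color occurs and that $|C|\ge2$.

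A \emph{labeling} consists of colored horizontal backbones at distinct heights, each ending at a label on the right side of the rectangle, and a vertical segment from every point to a backbone of its color. A finite backbone starts at the x-coordinate of the leftmost point attached to it. An infinite one starts at the left side. Label heights are negligible. A \emph{crossing} is an intersection of a vertical segment with a backbone other than the one it is attached to.

As in~\cite{BCF}, a small shift lets us assume that no backbone is at the height of a point. Each backbone then lies in one of the \emph{gaps} $0,\dots,n$, where gap $g$ has exactly $g$ points above it. A gap may hold several backbones.

We use ETH through the following consequence of the sparsification lemma of Impagliazzo, Paturi, and Zane~\cite{IPZ}: unless ETH fails, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in $2^{o(m)}$ time.

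\section{Minimizing the Total Number of Labels}\label{sec:number}

Here backbones are finite, crossings are forbidden, and a color may have several labels. We write $K$ for the optimal number of labels, so $|C|\le K\le n$. We start from the recursion of~\cite{BCF} and evaluate it differently.

Let $q_1,\dots,q_n$ be the points from left to right, and let $\bot$ be an unused color. For gaps $g\le g'$, an index $0\le t\le n$, and $a,b\in C\cup\{\bot\}$, the \emph{subinstance} $(g,g',t,a,b)$ consists of the points $q_s$ with $s>t$ that lie between gaps $g$ and $g'$. It comes with a top backbone of color $a$ in gap $g$ and a bottom backbone of color $b$ in gap $g'$, both starting left of these points. Let $T(g,g',t,a,b)$ be the least number of further backbones, placed between these two, in a crossing-free labeling of the subinstance. Then $K=T(0,n,0,\bot,\bot)$.

The \emph{critical point} of a subinstance is its leftmost point whose color is neither $a$ nor $b$. If there is none, then $T=0$. If it is $q_s$ and $d=c(q_s)$, then
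\begin{equation}\label{eq:rec}
T(g,g',t,a,b)=1+\min_{g\le\gamma\le g'}\bigl(T(g,\gamma,s,a,d)+T(\gamma,g',s,d,b)\bigr).
\end{equation}
Indeed, $q_s$ needs a new backbone, which splits the points to its right into two independent sets. The points to its left can use the two given backbones.

\begin{lemma}\label{lem:mono}
If $g\le\gamma\le\gamma'\le g'$, then $T(\gamma,\gamma',t,a,b)\le T(g,g',t,a,b)$.
\end{lemma}
\begin{proof}
Take a labeling of the larger subinstance and delete the points that are not in the smaller one. Move all backbones above gap $\gamma$ into that gap and all backbones below gap $\gamma'$ into that gap, keeping their order. No backbone passes a remaining point or another backbone, so no crossing arises. Finally, shorten or delete the further backbones that have lost points.\qed
\end{proof}

We can therefore tabulate how far a given number of labels reaches. For $k\ge0$ let
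\[
F(g,t,a,b,k)=\max\{g'\ge g : T(g,g',t,a,b)\le k\}.
\]

\begin{lemma}\label{lem:test}
Let $q_s$ be the critical point of $(g,g',t,a,b)$ and let $d=c(q_s)$. Then $T(g,g',t,a,b)\le k$ if and only if there are $k_1,k_2\ge0$ with $k_1+k_2=k-1$ and
\[
F\bigl(F(g,s,a,d,k_1),s,d,b,k_2\bigr)\ge g'.
\]
\end{lemma}
\begin{proof}
By Eq.~(\ref{eq:rec}), $T\le k$ holds if and only if, for some such $k_1,k_2$, there is a gap $\gamma\in[g,g']$ with $T(g,\gamma,s,a,d)\le k_1$ and $T(\gamma,g',s,d,b)\le k_2$. Let $\gamma^*=F(g,s,a,d,k_1)$. By Lemma~\ref{lem:mono}, the first condition means $\gamma\le\gamma^*$, and the second is easiest to meet for $\gamma=\min\{\gamma^*,g'\}$. If $\gamma^*\ge g'$, then both the second condition and the displayed inequality hold. Otherwise they are equivalent, again by Lemma~\ref{lem:mono}.\qed
\end{proof}

Critical points can be found in constant time with sparse tables~\cite{BF}. For each $t$ and each range of gaps whose length is a power of two, consider the points $q_s$ with $s>t$ in this range. Store the leftmost point of each of the (up to) three colors that appear first from the left. The list for a union of two ranges is obtained from their lists in constant time, and every range is a union of two stored ranges. The critical point, if it exists, is in the list. The tables take $O(n^2\log n)$ time to build.

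Call $(g,t,a,b)$ \emph{relevant} if $t\ge1$ and $c(q_t)\in\{a,b\}$. There are $O(n^2|C|)$ relevant tuples, and Lemma~\ref{lem:test} refers only to these. Hence, once $F$ is known for all relevant tuples and all budgets below $k$, we can test $T\le k$ for any subinstance in $O(k+1)$ time.

We proceed in rounds $k=0,1,\dots$. In round $k$ we stop if $T(0,n,0,\bot,\bot)\le k$. Otherwise we compute $F(\cdot,k)$ for each relevant tuple by doubling and binary search~\cite{BY}, starting from $F(\cdot,k-1)$, or from $g$ if $k=0$. If the value grows by $z_k$, this takes $O(1+\log(1+z_k))$ tests. There are $K$ full rounds, and $\sum_k z_k\le n$ for each tuple. By concavity, a tuple needs $O(K\log(2n/K))$ tests in total, each taking $O(K)$ time. The successful tests provide the gaps and budgets from which the labeling is recovered.

\begin{theorem}\label{thm:labels}
For $n$ points with color set $C$, a crossing-free labeling with the minimum number $K$ of finite backbones can be found in $O(n^2K^2|C|\log(2n/K))\subseteq O(n^4|C|)$ time. The value $K$ need not be known in advance.
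\end{theorem}

\section{Crossing Minimization}\label{sec:cross}

From now on every color has exactly one label, and we identify a color with its backbone. For a color $d$, a set $S\subseteq C\setminus\{d\}$, and a gap $g$, let
\[
\cross(S,d,g)=|\{p\text{ below }g: c(p)\in S\}|+|\{p\text{ above }g: c(p)\notin S\cup\{d\}\}|.
\]
For finite backbones we count only points to the right of the leftmost point of color $d$. This is the number of crossings on $d$ if $d$ lies in gap $g$ and $S$ is the set of backbones above it. For a top-to-bottom order $\pi$ of $C$, we write $\cross_\pi(d,g)$ when $S$ is the set of colors that precede $d$.

\subsection{Fixed y-Order of Labels}\label{sec:fixed}

With infinite backbones, each backbone can choose its gap without regard to the others. A similar separation is familiar from isotonic regression~\cite{AO}.

\begin{lemma}\label{lem:indep}
For infinite backbones, the smallest minimizer of $\cross_\pi(d,\cdot)$ is nondecreasing along $\pi$. Consequently, the minimum number of crossings for the order $\pi$ is
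\[
\val(\pi)=\sum_{d\in C}\min_g\cross_\pi(d,g).
\]
\end{lemma}
\begin{proof}
Let $d'$ directly follow $d$. The difference $\cross_\pi(d',g)-\cross_\pi(d,g)$ is the number of points of color $d$ below $g$ minus the number of points of color $d'$ above $g$. It is nonincreasing in $g$. So if $\gamma$ is the smallest minimizer for $d$ and $g<\gamma$, then
\[
\cross_\pi(d',g)-\cross_\pi(d',\gamma)\ge\cross_\pi(d,g)-\cross_\pi(d,\gamma)>0,
\]
and $g$ is no minimizer for $d'$. The smallest minimizers thus form a labeling with order $\pi$ and $\val(\pi)$ crossings. No labeling with this order has fewer.\qed
\end{proof}

The standard divide and conquer for monotone matrices~\cite{AKMSW} now applies. Suppose that the smallest minimizers of some consecutive colors are known to lie in $[g,g']$. We find the one of the middle color $d$ in $O(g'-g+1)$ time, since $\cross_\pi(d,\gamma)-\cross_\pi(d,\gamma-1)$ can be read off from $c(p_\gamma)$. We then split the range at this gap and recurse. Each of the $O(\log|C|)$ levels takes $O(n)$ time.

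\begin{theorem}\label{thm:fixed}
For a prescribed order of the labels, a labeling with infinite backbones, one label per color, and the fewest crossings can be found in $O(n\log|C|)$ time.
\end{theorem}

\subsection{Flexible y-Order of Labels}\label{sec:flexible}

We begin with the upper bound, which runs the fixed-order program of~\cite{BCF} over subsets in the manner of Held and Karp~\cite{HK}. Let $D[S,g]$ be the minimum number of crossings on the backbones in $S$ when these are the $|S|$ topmost ones and lie in gaps $0,\dots,g$. Then $D[\emptyset,g]=0$. For $S\ne\emptyset$ we have $D[S,-1]=\infty$ and
\[
D[S,g]=\min\Bigl\{D[S,g-1],\ \min_{d\in S}\bigl(D[S\setminus\{d\},g]+\cross(S\setminus\{d\},d,g)\bigr)\Bigr\},
\]
according to whether the lowest backbone of $S$ lies in gap $g$. For fixed $S$ and $d$, one sweep gives all required values of $\cross$. The optimum is $D[C,n]$.

\begin{theorem}\label{thm:exact}
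For finite and for infinite backbones, a labeling with one label per color and the fewest crossings over all label orders can be found in $O(2^{|C|}|C|n)$ time.
\end{theorem}

\subsubsection{Infinite Backbones.}
Here x-coordinates play no role. We describe an instance by the word $c(p_1)\cdots c(p_n)$ and write $d^k$ for a \emph{run} of $k$ consecutive points of color $d$. The first lemma uses an observation from~\cite{BCF}: once the heights of the backbones are fixed, the crossings of a vertical segment do not depend on how the other colors are assigned to these heights.

\begin{lemma}\label{lem:sort}
Let $d_1,\dots,d_r$ be colors with equally many points. Suppose that their points can be numbered so that the $t$-th point of $d_i$ is above the $t$-th point of $d_{i+1}$ for all $i$ and $t$. Then some optimal labeling has $d_1,\dots,d_r$ in this top-to-bottom order.
\end{lemma}
\begin{proof}
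Number the backbones of an optimal labeling $1,2,\dots$ from the top. If a point has $\rho$ backbones above it and is attached to backbone $s$, its segment has $|\rho+\frac12-s|-\frac12$ crossings. Suppose that $i<i'$ but $d_{i'}$ is above $d_i$, and exchange the colors of these two backbones. Only the segments of these two colors are affected. For $\alpha\le\beta$ and $s<s'$ we have $|\alpha-s|+|\beta-s'|\le|\alpha-s'|+|\beta-s|$. Applying this to the two $t$-th points, for each $t$, shows that the number of crossings does not grow. The number of inverted pairs drops, so the process ends.\qed
\end{proof}

Let $\Phi$ be a CNF formula with variables $x_1,\dots,x_\nu$ and $m$ clauses of one to three literals, in which every variable occurs exactly three times. We construct an instance $I_\Phi$. Put
\[
\mu=\nu+m,\qquad M=2\mu,\qquad u=120,\qquad H=21u.
\]
The colors are the $2\nu$ \emph{literals} $x_j,\bar x_j$ and $2M$ \emph{anchors} $a_1,b_1,\dots,a_M,b_M$. The word is $B_1B_2\cdots B_M$, where the $i$-th \emph{block} is
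\[
B_i=a_i^H\;G_i\;b_i^H\;X_i\;a_i^H\;b_i^H .
\]
The points in the four displayed runs are \emph{frame points}. The words $G_i$ and $X_i$ contain the following points and no others.
\begin{itemize}
\item \emph{Clause points.} If the $t$-th clause is $\ell_1\vee\dots\vee\ell_z$, then
\[
G_{\nu+t}=G_{M+1-\nu-t}=\ell_1\bar\ell_1\cdots\ell_z\bar\ell_z .
\]
\item \emph{Variable points.} For $1\le j\le\nu$, both $X_j$ and $X_{M+1-j}$ start with $x_j^{3u}\,\bar x_j^{3u}$.
\item \emph{Tail points.} For $r=1,\dots,M$ in this order, we append $a_r^{2u}\,b_r^{2u}$ to $X_{\varphi(r)}$, where $\varphi(r)=\mu+\lceil r/2\rceil$. Note that $r\le\varphi(r)\le M$.
\end{itemize}
Each anchor has $44u=5280$ points. Each literal has $6u$ variable points and six clause points. Since $|G_i|\le6$ and $|X_i|\le14u$, a block has at most $14u+6<H$ points that are not frame points.

For $0\le h\le M$, \emph{hole} $h$ is the gap that has exactly the blocks $B_1,\dots,B_h$ above it. The \emph{gaps of $G_i$} are those between the first run of $a_i$ and the first run of $b_i$. A labeling is \emph{normal} if, for every $i$, the anchor $a_i$ lies in a gap of $G_i$, the anchor $b_i$ is the topmost backbone in hole $i$, and all literals lie in holes.

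\begin{lemma}\label{lem:normal}
Some optimal labeling of $I_\Phi$ is normal.
\end{lemma}
\begin{proof}
The first runs of the anchors appear in the order $a_1,b_1,\dots,a_M,b_M$, and so do their second runs and their tails. By Lemma~\ref{lem:sort}, some optimal order $\pi$ lists the anchors in this way. We locate minimizers of $\cross_\pi(d,\cdot)$.

Suppose that all anchors of $B_1,\dots,B_h$ precede $d$, and move $d$ from a gap above hole $h$ down to this hole. Every frame point passed lowers $\cross_\pi(d,\cdot)$ by one, and every other point raises it by at most one. A block ends with more frame points than it has other points, so the value does not grow. A block also starts with more frame points than it has other points. Hence, if all anchors of $B_{h+1},\dots,B_M$ follow $d$, no gap below hole $h$ is better than this hole.

It follows that hole $h$ is a minimizer for every literal that is preceded by exactly $2h$ anchors. It also follows that $a_i$, $b_i$, and any literal between them have a minimizer in the range from hole $i-1$ to hole $i$.

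Next, no literal lies between $a_i$ and $b_i$ in $\pi$. Otherwise, let $\ell$ be the literal directly after $a_i$, and let $\pi'$ arise by exchanging the two. Only two terms of $\val$ change. The term of $a_i$ grows by at most $6u+6$, the number of points of color $\ell$. Let $g$ be a minimizer for $\ell$ under $\pi$ in the above range. The first run of $b_i$ is entirely above $g$ or the second run of $a_i$ is entirely below $g$, so these two colors contribute at least $H$ to $\cross_\pi(\ell,g)$. Under $\pi'$, with $\ell$ in hole $i-1$, they contribute nothing, since all their points are below this hole. A point of any other color changes its contribution only if it lies in $G_i$ or $X_i$. So the term of $\ell$ drops by at least $H-14u-6>6u+6$. By Lemma~\ref{lem:indep}, this contradicts the optimality of $\pi$.

Finally, consider the anchors. Moving $a_i$ within its own first run changes nothing. Moving it down from the last gap of $G_i$ first adds $H$ crossings from the first run of $b_i$, and then removes at most $|X_i|<H$ within the block. So a gap of $G_i$ is a minimizer for $a_i$. Moving $b_i$ up from hole $i$ first passes its own points, then adds $H$ crossings from the second run of $a_i$, and then removes at most $|X_i|+|G_i|<H$. So hole $i$ is a minimizer for $b_i$.

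These minimizers are nondecreasing along $\pi$. They form a normal labeling with $\val(\pi)$ crossings.\qed
\end{proof}

The \emph{upper home} of the literals $x_j$ and $\bar x_j$ is hole $j-1$, and their \emph{lower home} is hole $M+1-j$. These are the holes just outside the blocks with their variable points. All clause points lie below the upper homes and above the lower homes. Roughly speaking, the tail points push a literal away from the middle, and its variable points stop it at a home. An anchor $a_i$ then saves one crossing if the clause in $G_i$ has a literal in an upper home.

\begin{theorem}\label{thm:infinite}
It is NP-complete to decide, for $n$ colored points and an integer $Y$, whether some labeling with infinite backbones and one label per color has at most $Y$ crossings. This holds even if every color has at most $5280$ points. Unless ETH fails, the problem, so restricted, cannot be solved in $2^{o(n)}$ time.
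\end{theorem}
\begin{proof}
The order and the gaps of the backbones certify membership in NP. For hardness, take a 3-CNF formula and apply Tovey's transformation~\cite{Tovey}: replace the $r$ occurrences of each variable by new variables $y_1,\dots,y_r$, and add the clauses $\bar y_1\vee y_2,\dots,\bar y_r\vee y_1$. The result $\Phi$ is equisatisfiable, has linear size, and contains each variable exactly three times. The instance $I_\Phi$ has $O(\nu+m)$ points.

Let $\unsat(\tau)$ be the number of clauses of $\Phi$ that an assignment $\tau$ does not satisfy. Let $L_\tau$ be the normal labeling in which the true literals lie in their upper homes, the false literals lie in their lower homes, and each $a_i$ lies in a best gap of $G_i$.

Now let $L$ be any normal labeling, and let $\ell\in\{x_j,\bar x_j\}$ lie in hole $h$. We call $\ell$ \emph{upper} if $h\le\mu$ and \emph{lower} otherwise, and we put
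\[
e(\ell)=\min\{h,M-h\},\qquad \delta(\ell)=|e(\ell)-(j-1)|,\qquad \Delta=\sum_\ell\delta(\ell).
\]
Thus $\delta(\ell)$ is the distance, in blocks, from $\ell$ to the home on its side. Let $U$ be the number of variables whose two literals are both upper or both lower. Let $U_0$ be the number of variables whose two literals lie in the same home. A variable counted by $U$ but not by $U_0$ contributes to $\Delta$, so
\begin{equation}\label{eq:U}
U\le U_0+\Delta .
\end{equation}
Let $\tau_L$ set $x_j$ to true if and only if the literal $x_j$ is upper. We write $\crs_2(L)$ for the number of crossings on the segments of clause points, and $\crs_1(L)$ for the number of all other crossings.

\begin{numclaim}\label{clm:heavy}
There is a number $Y_1$, depending only on $\Phi$, such that every normal labeling satisfies $\crs_1(L)\ge Y_1+u\Delta+6uU_0$, and $\crs_1(L_\tau)=Y_1$ for every $\tau$.
\end{numclaim}
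\begin{proof}
The segments of frame points cross nothing. The number of crossings between segments of tail points and anchors is the same in all normal labelings. Three kinds of crossings remain. Let $\ell\in\{x_j,\bar x_j\}$ lie in hole $h$, and let $e=e(\ell)$.
\begin{enumerate}[(I)]
\item \emph{Tail points and the backbone $\ell$.} The $4u$ tail points of $a_r$ and $b_r$ cross $\ell$ if and only if $r\le h<\varphi(r)$. Exactly $\max\{0,2h-M\}$ indices $r$ have $\varphi(r)\le h$, and they are all at most $h$. So there are $4u(h-\max\{0,2h-M\})=4ue$ such crossings.

\item \emph{Variable points of $\ell$ and anchors.} An anchor between the two runs of variable points of $\ell$ is crossed by exactly one of these runs. This gives a fixed number of crossings. Any other anchor is crossed by both runs if it separates them from the backbone $\ell$, and by neither otherwise. For $e\ge j$ no anchor does so. For $e<j$ there are $2(j-e)-1$ such anchors, namely those of $j-1-e$ full blocks and one of $a_j$ and $b_{M+1-j}$. Each yields $6u$ crossings.

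\item \emph{Variable points of another literal $\ell'$ and the backbone $\ell$.} Let $\ell'$ belong to the variable $x_{j'}$. If $j'\le e$, then $\ell$ lies between the two runs of $\ell'$ and is crossed exactly $3u$ times. The number of such literals $\ell'\ne\ell$ is $2\min\{e,\nu\}-[e\ge j]$, where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. If $j'>e$, then $\ell$ is crossed $0$ or $6u$ times.
\end{enumerate}
Let $Z$ be the number of ordered pairs $(\ell,\ell')$ with $6u$ crossings in (III). Up to an additive term that depends only on $\Phi$, we have $\crs_1(L)=6uZ+u\sum_\ell f_\ell(e(\ell))$, where for $\ell\in\{x_j,\bar x_j\}$
\[
f_\ell(e)=4e+6\max\{0,2(j-e)-1\}+6\min\{e,\nu\}-3[e\ge j].
\]
For $e\le j-1$ this equals $10j-4+2(j-1-e)$. For $e\ge j$ it is at least $4e+6j-3=10j-4+4(e-j)+1$. In both cases,
\[
f_\ell(e(\ell))\ge f_\ell(j-1)+\delta(\ell).
\]
If two literals share a home, all variable points of the outer one cross the inner one. Hence $Z\ge U_0$, and the inequality follows, with $Y_1$ the value of the above expression for $\Delta=Z=0$.

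In $L_\tau$ we have $\Delta=0$, and also $Z=0$. Indeed, $j'>e(\ell)$ now means $j'\ge j$. Then either $\ell'=\bar\ell$ lies in the opposite home, or the backbone and all points of $\ell'$ lie strictly between the homes of $\ell$. In neither case is $\ell$ crossed.\qed
\end{proof}

\begin{numclaim}\label{clm:home}
There is a number $Y_2$, depending only on $\Phi$, such that every normal labeling with $\Delta=0$ satisfies $\crs_2(L)\ge Y_2+2\unsat(\tau_L)-6U$, and $\crs_2(L_\tau)=Y_2+2\unsat(\tau)$ for every $\tau$.
\end{numclaim}
\begin{proof}
Let $\nu+\sigma$ literals be upper and $\nu-\sigma$ be lower. Again there are three kinds of crossings.
\begin{enumerate}[(I)]
\item \emph{Clause points and literals.} For two literals on the same side, the six clause points of the outer one cross the inner one. There are no other crossings of this kind. Their number is
\[
6\binom{\nu+\sigma}{2}+6\binom{\nu-\sigma}{2}=6\nu(\nu-1)+6\sigma^2 .
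\]

\item \emph{Points of $G_i$ and anchors other than $a_i$.} A point of $G_i$ with color $\ell\in\{x_j,\bar x_j\}$ crosses $2(i-j)$ such anchors if $\ell$ is upper, and $2(M+1-j-i)+1$ if $\ell$ is lower. The clause points of $\ell$ form three pairs, each in two blocks $B_i$ and $B_{M+1-i}$. A pair has $2(M+1-2j)$ crossings if $\ell$ is upper, and two more if $\ell$ is lower. The total is a fixed number plus $6(\nu-\sigma)$.

\item \emph{Points of $G_i$ and $a_i$.} The anchor $a_i$ is crossed by the points of upper literals below it and by the points of lower literals above it. First let $U=0$, and let $G_i=\ell_1\bar\ell_1\cdots\ell_z\bar\ell_z$. In a gap that separates no pair $\ell_t\bar\ell_t$, each pair contributes one crossing, for a total of $z$. In the gap between $\ell_t$ and $\bar\ell_t$ there are $z-1$ crossings if $\ell_t$ is upper, and $z+1$ otherwise. So the best gap has $z-1$ crossings if $\tau_L$ satisfies the clause, and $z$ if it does not. Every clause appears twice, and the clause lengths sum to $3\nu$. The total is therefore at least $6\nu-2m+2\unsat(\tau_L)$, with equality if all $a_i$ lie in best gaps.

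For general $U$, count as if every $\bar x_j$ were on the side opposite to $x_j$. This misjudges only $6U$ points, so the bound drops by at most $6U$.
\end{enumerate}
The terms that depend on $\sigma$ add up to $6(\sigma^2-\sigma)$. This is nonnegative because $\sigma$ is an integer, and it is zero for $L_\tau$. We let $Y_2$ be the sum of the fixed terms.\qed
\end{proof}

It remains to bound what the clause points gain when literals leave their homes. We count inversions in terms of displacements, as in the inequality of Diaconis and Graham~\cite{DG}.

\begin{numclaim}\label{clm:move}
Every normal labeling satisfies $\crs_2(L)\ge Y_2+2\unsat(\tau_L)-6U-114\Delta$.
\end{numclaim}
\begin{proof}
Obtain a normal labeling $L'$ from $L$ by moving every literal to the home on its side. Two literals that end in the same home keep their order. This changes neither $U$ nor $\tau_L$. By Claim~\ref{clm:home}, it suffices to show $\crs_2(L')\le\crs_2(L)+114\Delta$.

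Whether the segment of a clause point $p$ crosses a backbone $d$ can change only if $d$ passes $p$, or if $d$ and $c(p)$ change their order. A literal $\ell$ passes $\delta(\ell)$ blocks, and hence at most $6\delta(\ell)$ clause points. It also passes $2\delta(\ell)$ anchors, each of which affects its six clause points. Together this accounts for at most $18\Delta$ changes.

Now let two literals $\ell,\ell'$ with $\delta(\ell')\le\delta(\ell)$ change their order, and charge this pair to $\ell$. They end in different holes, at distance at most $\delta(\ell)+\delta(\ell')\le2\delta(\ell)$. There are at most $4\delta(\ell)$ other holes this close to the home that $\ell$ moves to, and each is a home of at most two literals. So at most $8\Delta$ pairs change their order. Each pair affects twelve clause points, which accounts for at most $96\Delta$ further changes.\qed
\end{proof}

Let $Y=Y_1+Y_2$. By Claims~\ref{clm:heavy} and~\ref{clm:move} and by Eq.~(\ref{eq:U}), every normal labeling $L$ has at least
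\[
Y+2\unsat(\tau_L)+(u-120)\Delta+(6u-6)U_0\ \ge\ Y+2\unsat(\tau_L)
\]
crossings. By Claims~\ref{clm:heavy} and~\ref{clm:home}, the labeling $L_\tau$ has exactly $Y+2\unsat(\tau)$ crossings. With Lemma~\ref{lem:normal}, the optimum of $I_\Phi$ is therefore
\begin{equation}\label{eq:opt}
Y+2\min_\tau\unsat(\tau),
\end{equation}
which is at most $Y$ if and only if $\Phi$ is satisfiable. We can compute $Y$ in polynomial time by counting the crossings of any one $L_\tau$. Since the number of points is linear in the number of clauses of the original formula, the lower bound under ETH follows as well.\qed
\end{proof}

\subsubsection{Finite Backbones.}
One more point per color makes every backbone long enough for the same argument.

\begin{theorem}\label{thm:finite}
Theorem~\ref{thm:infinite} also holds for finite backbones, with at most $5281$ points per color.
\end{theorem}
\begin{proof}
Give the points of $I_\Phi$ arbitrary distinct x-coordinates. To the left of all of them, add one new point of each color. From left to right, the new points have the colors $x_1,\bar x_1,\dots,x_\nu,\bar x_\nu$, followed by the anchors in any order. Vertically, the new point of an anchor lies between two points of its first run, and the new points of the literals lie between two points of the first run of $a_\mu$.

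In any labeling of the extended instance, every backbone starts to the left of all old points. The old points thus have the same crossings as with infinite backbones, and the optimum is at least the value in Eq.~(\ref{eq:opt}).

Conversely, place the backbones as in $L_\tau$. The segment of the new point of an anchor stays within the vertical range of the segment of one of its frame points, so it crosses nothing. The segment of the new point of $\ell\in\{x_j,\bar x_j\}$ runs to a home of $\ell$. The only other backbones that reach its x-coordinate are literals of $x_1,\dots,x_j$. Those of $x_1,\dots,x_{j-1}$ lie outside the range between the homes of $\ell$, and $\bar\ell$ lies in the opposite home. So this segment crosses nothing either, and the optimum is again given by Eq.~(\ref{eq:opt}).\qed
\end{proof}

\end{document}
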